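\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\dN}{\Delta N_{\rm eff}}
\newcommand{\hM}{\,h\,{\rm Mpc}^{-1}}

\title{\boldmath Addressing Structure Formation Problems With Hyperfine
Recoupling of Secretly Asymmetric Dark Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that dark atoms recouple to dark photons long after dark
recombination, when the dark temperature passes through their hyperfine
splitting. We derive the drag rate in closed form, including the saturation of
the line, and prove two-sided bounds on its effect on subhorizon density
perturbations. The drag produces a step of bounded depth in the matter power
spectrum, with no additional cutoff. This allows Secretly Asymmetric Dark Matter
with only two flavors to lower $\sigma_8$ and to form cores in dwarf galaxies,
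without the acoustic oscillations that put the three-flavor model in conflict
with the Lyman-$\alpha$ forest. For a benchmark with $\dN=0.10$ we estimate a
$6\%$ suppression at $k=0.2\hM$, and the suppression at $k=10\hM$ is also only
$6\%$. The elastic self-interaction cross section falls from about
$3\,{\rm cm^2/g}$ in dwarfs to below $0.1\,{\rm cm^2/g}$ in clusters. The same
drag is large at the hyperfine splitting previously favored for self-interacting
dark hydrogen. The dark photon eases the $H_0$ tension appreciably only for
values of $\dN$ that are now excluded.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

In Secretly Asymmetric Dark Matter (SADM)~\cite{SADM}, the relic abundance is
stored in flavor asymmetries that sum to zero under an exact $U(1)_\chi$.
Dessert, Kilic, Trendafilova and Tsai~\cite{DKTT} gauged this symmetry with a
massless dark photon and found that three flavors of dark matter (DM) could
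address three problems at once. A tightly bound atom gives the self-interactions
of Hidden Hydrogen DM~\cite{Boddy}. A second, loosely bound atom recombines late,
and the preceding dark acoustic oscillations lower the power at $k=0.2\hM$ by
$5$--$15\%$. The dark photon supplies $\dN=0.6$, which eases the $H_0$ tension.

Some weak lensing surveys still prefer a low $\sigma_8$, while others do
not~\cite{S8}. The solution of ref.~\cite{DKTT}, however, is no longer viable. It
has all of the DM oscillating, whereas the Lyman-$\alpha$ forest allows at most
$30\%$ to do so if the oscillations peak below $50\hM$~\cite{Yuan}. In addition,
light element, CMB and BAO data now require $\dN\lesssim0.1$~\cite{GH}. Other
acoustic models let only a few percent of the DM oscillate and take the remainder
to be a separate collisionless species~\cite{PAcDM,nuADaM,DRMD}, so they do not
produce cores. A weak drag on all of the DM can also lower
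$\sigma_8$~\cite{BMS,WZDR}, with a suppression that grows toward small scales.
Ref.~\cite{Dallari} studied a drag that becomes important at late times.

In this work we show that dark atoms already contain another mechanism. When the
dark temperature is comparable to the hyperfine splitting, the analogue of the
21\,cm line lies at the peak of the thermal spectrum, and the atoms scatter dark
photons resonantly. The resulting drag is negligible at early times, acts for
about one $e$-fold, and then shuts off exponentially. The underlying physics is
old. The force on an atom moving through blackbody radiation goes back to
Einstein and Hopf~\cite{EH}, and we treat the line by Sobolev's
method~\cite{Sobolev}, as was done for primordial lithium in ref.~\cite{Loeb}.
Line absorption of visible photons by two-level DM was studied in
ref.~\cite{GKR}. To our knowledge, however, the hyperfine drag has not been
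included in the cosmology of atomic DM~\cite{Kaplan,CRS,Bansal,Barron}, nor in
ref.~\cite{Boddy}, where the transition enters through collisions in haloes.

With this effect included, the third flavor of ref.~\cite{DKTT} is unnecessary.
A single atom can provide both the $\sigma_8$ suppression and the
self-interactions, with one sixth of the dark radiation, while keeping more than
$90\%$ of the power at $k=10\hM$. Our treatment is analytic. The numbers are
direct evaluations of the formulas given, and we have performed no simulation or
fit to data.

Section~\ref{sec:model} describes the short-distance model. In
section~\ref{sec:cosmo} we derive the drag and its effect on the power spectrum,
and combine these with the self-interactions. Section~\ref{sec:concl} summarizes
the results and what remains open.

\section{The two-flavor model, and particle physics considerations}
\label{sec:model}

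We use the Lagrangian of ref.~\cite{DKTT} with one flavor removed,
\beq
{\cal L}\supset M_{N,k}N_kN_k+Y_{kj}N_k\ell_jH^\dagger+m_i\chi^c_i\chi_i
+\lambda_{ki}N_k\chi_i\phi+{\rm h.c.},\qquad i=1,2 .
\eeq
The $N_k$ are right-handed neutrinos and $\phi$ is a heavy scalar. The
$U(1)_\chi$ charges are $+1$ for $\chi$ and $-1$ for $\chi^c$ and $\phi$, and the
dark fine structure constant is $\alpha_d=e_d^2/4\pi$.

Two flavors suffice to generate an asymmetry. Following ref.~\cite{DKTT}, $N_1$
decays give flavor asymmetries proportional to
\beq
\epsilon_i\propto\sum_{k,j}{\rm Im}
\big[\lambda_{1i}\lambda^*_{ki}\lambda^*_{kj}\lambda_{1j}\big]/M_{N,k},
\eeq
and the accompanying $\phi$ particles later decay to antiparticles of flavor $i$
with branching ratios proportional to $|\lambda_{1i}|^2$. For example, take
$\lambda_{1i}=\lambda(1,1)$, $\lambda_{2i}=\lambda(e^{i\pi/4},1)$ and a very
heavy $N_3$. The final asymmetries are
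$\Delta Y_1=-\Delta Y_2\propto\epsilon_1-\epsilon_2\propto
{\rm Im}(e^{-i\pi/2}-1)\neq0$. Their size is adjusted to give
$\Omega_{\rm DM}h^2=0.12$.

The symmetric population annihilates if
$\alpha_d>0.0035\,(m_1/100\,{\rm GeV})$~\cite{Boddy}, which holds easily below.
The estimates of the $\chi_1\to\chi_2\gamma_D$ width and of the kinetic mixing in
ref.~\cite{DKTT} carry over. For $m_1\le140$~GeV, $M_{N,1}=10^{12}$~GeV and
$\lambda^2\sim Y^2\sim10^{-3}$, they give a width below $10^{-41}$~eV and a
mixing below $10^{-12}$. Both are negligible.

The DM ends up in one kind of atom, with mass $M=m_1+m_2$, reduced mass
$\mu=m_1m_2/M$, Bohr radius $a_0=1/(\alpha_d\mu)$ and binding energy
$B=\alpha_d^2\mu/2$. The ground state is a spin singlet, and the triplet lies
above it by an energy $\omega$. They are connected by the magnetic moment
$(e_d/2\mu)({\bf S}_1-{\bf S}_2)$, whose squared matrix element is
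$\pi\alpha_d/\mu^2$. The splitting and the triplet decay rate are
\beq\label{eq:hf}
\omega=\frac83\,\frac{\alpha_d^4\mu^2}{M},\qquad
A=\frac{\omega^3}{3\pi}\,\frac{\pi\alpha_d}{\mu^2}
=\frac{\alpha_d\,\omega^3}{3\mu^2}.
\eeq
With the measured splitting of ordinary hydrogen, the second formula gives the
known rate $2.9\times10^{-15}\,{\rm s}^{-1}$.

\section{Cosmology and astrophysical signatures}
\label{sec:cosmo}

The long-distance parameters are $m_1$, $m_2$, $\alpha_d$ and the late-time
temperature ratio $\xi=T_d/T_\gamma$, with $\dN=4.40\,\xi^4$. The dark sector has
$g_*=11$ when it decouples. If the visible sector is just the Standard Model,
entropy conservation gives
\beq
\dN=\frac87\left(\frac{11}{2}\,\frac{10.75}{106.75}\right)^{4/3}=0.52 .
\eeq
As noted in ref.~\cite{DKTT}, entropy released in the visible sector lowers this
number. Increasing the visible entropy by a factor $3.4$, for instance through
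the decay of a heavy particle, gives $\dN=0.10$.

Table~\ref{tab:bench} defines two benchmarks. Benchmark I is our main example,
and its $\dN$ is at the edge of the present bound. Benchmark II has no entropy
release and violates that bound. We include it for comparison with
ref.~\cite{DKTT} at a similar $\dN$. Throughout we use
$\Omega_mh^2=0.1424$, $\Omega_\gamma h^2=2.47\times10^{-5}$ and $h=0.674$.

\begin{table}[t]
\centering
\begin{tabular}{l|cc}
 & I & II\\ \hline
$m_1,\ m_2$ [GeV] & $140,\ 0.14$ & $45,\ 0.50$\\
$\alpha_d$ & $0.062$ & $0.028$\\
$\dN$ \ ($\xi$) & $0.10$ \ ($0.388$) & $0.52$ \ ($0.586$)\\ \hline
$B$ [keV],\ \ $\omega$ [eV] & $269,\ 5.5$ & $194,\ 8.8$\\
residual ionization $X$ & $5\times10^{-5}$ & $2\times10^{-3}$\\
$k_{\rm dec}$ [$h\,{\rm Mpc}^{-1}$] & $65$ & $20$\\
$a/a_{\rm eq}$ at $T_d=\omega$ & $0.0557$ & $0.0497$\\
line depth $\tau_0$ & $9.4$ & $1.08$\\
integrated drag $\tau_\infty$ \ ($\tau_{\rm sat}$)
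 & $0.090$ \ ($0.105$) & $0.126$ \ ($0.58$)\\ \hline
suppression of $P$ at $k=0.2\hM$ & $6\%$ & $7\%$\\
suppression of $P$ at $k=10\hM$ & $6\%$ & $9\%$\\
$\sigma/M$ [cm$^2$/g] at $50,\ 1000,\ 1500$ km/s
 & $2.7,\ 0.08,\ 0.03$ & $4.0,\ 0.26,\ 0.11$
\end{tabular}
\caption{Inputs, derived quantities and results. The suppressions are those due
to the hyperfine drag, relative to collisionless DM with the same $\dN$.}
\label{tab:bench}
\end{table}

\subsection{Dark recombination}

Recombination occurs at a dark temperature of a few keV and leaves an ionized
fraction~\cite{CRS,Boddy}
\beq
X\sim2\times10^{-16}\,\frac{\xi}{\alpha_d^6}
\left(\frac{0.11}{\Omega_{\rm DM}h^2}\right)
\left(\frac{M}{\rm GeV}\right)\left(\frac{B}{\rm keV}\right).
\eeq
Thomson scattering on these ions and Rayleigh scattering on the atoms give the
drag rates
\beq
\Gamma_T=\frac{4\rho_{\gamma_D}}{3M}\,X\,\frac{8\pi\alpha_d^2}{3m_2^2},\qquad
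\Gamma_R=\frac{8\pi}{3}\left(\frac92a_0^3\right)^2
\frac{8!\,\zeta(8)\,T_d^8}{3\pi^2M}.
\eeq
For both benchmarks $\Gamma_R$ drops below the Hubble rate $H$ near $T_d=3$~keV.
The rate $\Gamma_T$ does so at $1.9$~keV for I and at $0.9$~keV for II. Let
$k_{\rm dec}$ be the value of $aH$ at that time. The usual damping of atomic DM
sets in above $k_{\rm dec}$. From here on we consider $k<k_{\rm dec}$, so that the
modes enter the horizon when the dark photons already stream freely.

\subsection{Hyperfine recoupling}

Define $x=\omega/T_d\propto a$, and let $\bar f=1/(e^x-1)$ be the occupation
number at the line. For our benchmarks $A>10^{-17}$~eV, while $H$ and the atomic
collision rate are below $10^{-23}$~eV at $x\gtrsim1$. The spin temperature
therefore equals $T_d$, and the density of singlets is $n_0=n/(1+3e^{-x})$, with
$n=\rho_{\rm DM}/M$.

We work in the local rest frame of the atoms. Along a ray, the photon energy
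redshifts as $dE/dt=-HE$, and the occupation number obeys
\beq\label{eq:transfer}
\frac{df}{dt}=-\kappa(E)\,(f-f_{\rm em}),\qquad
\kappa(E)=\frac{3\pi^2A}{\omega^2}\,n_0\,(1-e^{-x})\,\varphi(E).
\eeq
Here $\varphi$ is the line profile, normalized to unit area, the factor
$1-e^{-x}$ accounts for stimulated emission, and $f_{\rm em}$ is the source
function. The fractional Doppler width is $\lesssim10^{-5}$, so a photon crosses
the line in a distance much shorter than any wavelength $1/k$ of interest. The
optical depth of the crossing is
\beq\label{eq:tauS}
\tau_S=\int\frac{\kappa\,dE}{H\omega}
=\frac{\pi^2\alpha_d\,n}{\mu^2H}\,\frac{1-e^{-x}}{1+3e^{-x}}.
\eeq

Let the radiation arriving at the line have velocity ${\bf w}$ relative to the
atoms. Its dipole is $\delta f=x\bar f(1+\bar f)\,\hat{\bf n}\cdot{\bf w}$. By
parity, an atom emits equally in opposite directions. With the standard
assumption of complete frequency redistribution, $f_{\rm em}$ then has no dipole,
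and eq.~(\ref{eq:transfer}) removes a fraction $1-e^{-\tau_S}$ of $\delta f$.%
\footnote{Keeping the Doppler correlation between absorption and emission raises
this fraction by at most $13\%$. Let $q\in[0,1]$ be the part of the profile
crossed and $d(q)$ the dipole, with $d(0)=1$. Then $d'=-\tau_S(1-{\cal R})d$. For
Maxwellian atoms the incoming and outgoing detunings are Gaussian with correlation
$\cos\Theta$, where $\Theta$ is the scattering angle. Hence ${\cal R}$ is diagonal
in Hermite polynomials, with eigenvalues $\langle\cos^{j+1}\Theta\rangle$. For
dipole scattering these vanish for even $j$ and lie in $[0,2/5]$ for odd $j$. The
parts of $d$ that are even and odd about the line center satisfy
$d_o'=-\tau_Sd_e$ and $d_e'=-\tau_S(1-{\cal R})d_o$. It follows that
$Z=d_e(0)/d_o(0)$ is the minimum of
$\int[g'^2+\tau_S^2\,g(1-{\cal R})g]\,dq/2\tau_S$ over odd $g$ with $g(0)=1$.
Replacing ${\cal R}$ by its bounds gives
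$b\coth(b\tau_S/2)\le Z\le\coth(\tau_S/2)$, with $b=\sqrt{3/5}$. The absorbed
fraction $2/(1+Z)$ therefore exceeds $1-e^{-\tau_S}$ by a factor between $1$ and
$2/(1+b)=1.13$.}
The number of photon states crossing the line per unit volume and time is
$H\omega^3/\pi^2$, and each photon carries momentum $\omega\hat{\bf n}$. Averaging
over directions gives the force per unit volume,
\beq
{\bf F}=\frac{H\omega^4}{3\pi^2}\,x\bar f(1+\bar f)\,(1-e^{-\tau_S})\,{\bf w}
\equiv\rho_{\rm DM}\,\Gamma\,{\bf w}.
\eeq
Using $\rho_{\gamma_D}=\pi^2T_d^4/15$, the drag rate is
\beq\label{eq:drag}
\frac{\Gamma}{H}=\frac{5}{\pi^4}\,\frac{\rho_{\gamma_D}}{\rho_{\rm DM}}\,
\frac{x^5e^x}{(e^x-1)^2}\,\left(1-e^{-\tau_S}\right).
\eeq

Both limits of this formula can be checked. For $\tau_S\ll1$ it reduces to
$\Gamma=(n_0/n)A\bar f\omega^2/(MT_d)$. An atom receives $6(n_0/n)A\bar f$ random
kicks of size $\omega$ per unit time, and the fluctuation-dissipation relation
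$d\langle p^2\rangle/dt=6MT_d\Gamma$ gives the same rate. For $\tau_S\gg1$, the
integral of $(5/\pi^4)x^5e^x/(e^x-1)^2$ over $\ln x$ is $4/3$. This is the inertia
of the photon gas in units of $\rho_{\gamma_D}$, as expected when every photon is
isotropized once.

The ratio $\Gamma/H$ vanishes like $x^2$ at early times and exponentially at late
times, so the integrated drag $\tau(t)=\int^t\Gamma\,dt$ has a finite limit
$\tau_\infty$. With $y=a/a_{\rm eq}$ and
$\rho_{\gamma_D}/\rho_{\rm DM}=0.877\,\xi^3(\omega/{\rm eV})/x$, we obtain
\begin{align}
\frac{d\tau}{dx}&=\frac{\tau_{\rm sat}}{6\zeta(3)}\,\frac{x^3e^x}{(e^x-1)^2}
\left(1-e^{-\tau_S}\right), &
\tau_{\rm sat}&=0.325\,\xi^3\,\frac{\omega}{\rm eV},\label{eq:dtau}\\
\tau_S&=\frac{\tau_0\,(1-e^{-x})}{x\,(1+3e^{-x})\sqrt{1+y}}, &
\tau_0&=\frac{7.9\times10^{10}\,\alpha_d^5}{\xi\sqrt{1+0.134\,\dN}}
\left(\frac{\rm GeV}{M}\right)^2 .\label{eq:tau0}
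\end{align}
Since $\int_0^\infty x^3e^x(e^x-1)^{-2}dx=6\zeta(3)$, we have
$\tau_\infty\le\tau_{\rm sat}$. For an opaque line the drag depends only on $\xi$
and $\omega$.

\subsection{Transient drag and large scale structure}

In the conformal Newtonian gauge~\cite{MB}, with potentials $\Psi$ and $\Phi$ and
dots denoting derivatives with respect to conformal time $\eta$, the atoms obey
\beq\label{eq:euler}
\dot\delta=-\theta+3\dot\Phi,\qquad
\dot\theta=-\frac{\dot a}{a}\theta+k^2\Psi+a\Gamma\,(\theta_{\rm fs}-\theta).
\eeq
Each photon crosses the line only once, so those arriving at it have not been
scattered. The velocity divergence $\theta_{\rm fs}$ is therefore that of
collisionless radiation, whatever the value of $\tau_S$. As in ref.~\cite{DKTT}
we set $\Psi=\Phi$, and we do not follow the baryons as a separate fluid.

\paragraph{Modes well inside the horizon.}
Suppose first that $k\eta\gg1$ during recoupling. The radiation perturbations
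oscillate at a frequency of order $k$ while $\Gamma$ varies on the Hubble time, so
their net contribution is suppressed by $1/k\eta$ and can be dropped. Define
$s=\sqrt{1+y}$ and $p=ys\,\delta'$, with primes denoting $d/dy$.
Eq.~(\ref{eq:euler}) and the Poisson equation become
\beq\label{eq:mesz}
\delta'=\frac{p}{ys},\qquad p'=\frac{3\delta}{2s}-\tau'p .
\eeq
Without drag this is the M\'esz\'aros equation, whose solutions are~\cite{HS}
\beq
D_1=1+\frac32y,\qquad D_2=D_1\ln\frac{s+1}{s-1}-3s,\qquad
ys\,(D_1'D_2-D_1D_2')=1 .
\eeq
We measure $\delta$ in units of $-9\Psi_0$, where $\Psi_0$ is the primordial
potential. After horizon entry in the radiation era
$\delta=\ln(k\eta/\sqrt3)+\gamma_E-1/2$~\cite{HS}. Matching to
$D_2\to\ln(4/y)-3$, with $\eta=2\sqrt2\,(s-1)/k_{\rm eq}$ and
$k_{\rm eq}=(aH)_{\rm eq}\approx0.01\,{\rm Mpc}^{-1}$, fixes the undragged solution
\beq
\delta_0=\Lambda_kD_1-D_2,\qquad \Lambda_k=\ln(0.176\,k/k_{\rm eq}).
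\eeq

We start the dragged and undragged solutions from the same positive data, after
horizon entry and before recoupling. The off-diagonal coefficients in
eq.~(\ref{eq:mesz}) are positive, so nonnegative data and sources give nonnegative
solutions. In particular $\delta,p\ge0$. The difference $(\delta_0-\delta,\,p_0-p)$
solves the undragged system with zero data and source $(0,\tau'p)$. The difference
$(e^\tau\delta-\delta_0,\,e^\tau p-p_0)$ solves it with zero data and source
$(\tau'e^\tau\delta,0)$. Both sources are nonnegative, so
\beq\label{eq:compare}
e^{-\tau}\delta_0\le\delta\le\delta_0,\qquad e^{-\tau}p_0\le p\le p_0 .
\eeq

The coefficient of $D_1$ in $\delta$ is $C=pD_2-ysD_2'\delta$, and
eq.~(\ref{eq:mesz}) gives $C'=-\tau'pD_2$. The late-time ratio of power spectra is
$P/P_0=(C/\Lambda_k)^2$. Integrating $C'$ and using eq.~(\ref{eq:compare}), we find
for a drag of any strength
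\beq\label{eq:bounds}
\max\left\{e^{-\tau_\infty},\ 1-\int d\tau\,W\right\}
\ \le\ \sqrt{\frac{P}{P_0}}\ \le\ 1-\int d\tau\,e^{-\tau}\,W,
\eeq
where
\beq\label{eq:W}
W=\frac{p_0D_2}{\Lambda_k}=W_0+\frac{W_1}{\Lambda_k},\qquad
W_0=\frac32\,ysD_2,\qquad W_1=\frac{(1-W_0)D_2}{D_1}.
\eeq
The two sides of eq.~(\ref{eq:bounds}) agree to first order in $\tau_\infty$.

The hyperfine drag therefore cannot reduce the subhorizon power below
$e^{-2\tau_\infty}P_0$, which is $0.84\,P_0$ for benchmark I. Moreover $W$
decreases with $k$, so the suppression weakens toward small scales. The reason is
that the drag removes velocity but leaves intact the density contrast already
accumulated, and shorter modes have accumulated more. The floor
$e^{-2\tau_\infty}$ survives the addition of baryons that fall in from rest after
their own decoupling, because the off-diagonal coefficients remain nonnegative.

\paragraph{Modes near the horizon.}
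For $k\eta$ of order a few we must keep $\theta_{\rm fs}$. This can be done exactly
in the radiation era, where the atoms do not affect the metric. Let $u=k\eta$, so
that $\Psi=\Psi_0\hat\Psi(u)$ with $\hat\Psi=3j_1(u/\sqrt3)/(u/\sqrt3)$.
Integrating the undragged Euler equation gives
$\eta\theta=9\Psi_0[1-j_0(u/\sqrt3)]$. The line-of-sight solution for collisionless
radiation with adiabatic initial conditions gives $\theta_{\rm fs}=3k\Psi_0J(u)$,
where
\begin{align}
J(u)&=\frac12j_1(u)+2\int_0^udv\,\frac{d\hat\Psi}{dv}\,j_1(u-v)
=\sum_{l\ge0}\frac{(-1)^lc_l\,u^{2l+1}}{(2l+1)!},\\
c_l&=\frac{1}{4l+6}+\sum_{j=1}^l\frac{6\cdot3^{-j}}{(2j+1)(2j+3)(2l-2j+3)} .
\end{align}
The series follows by convolving the two Taylor series, and it converges for all
$u$. The velocity difference that drives the drag, in units of its mean subhorizon
value, is
\beq
S(u)\equiv\frac{\eta\,(\theta-\theta_{\rm fs})}{9\Psi_0}
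=1-j_0(u/\sqrt3)-\frac u3J(u).
\eeq
It starts as $23u^4/3240$, so large scales are unaffected, and it oscillates about
$1$ at large $u$. To first order in the drag, a kick now changes $p$ by $-S\,d\tau$
and $C$ by $-SD_2\,d\tau$. Since $p_0\to1$ as $y\to0$, the two regimes are
described by the single formula
\beq\label{eq:master}
\frac{P}{P_0}\simeq1-2\int d\tau\,S(k\eta)\left(W_0+\frac{W_1}{\Lambda_k}\right).
\eeq
At first order in $\tau_\infty$ this becomes exact when either $y\to0$ or
$k\eta\to\infty$ during recoupling. In between it has corrections of relative order
$y$. For moderate $k/k_{\rm eq}$ we take the growing-mode amplitude from the
collisionless transfer function, $\Lambda_k=(4/45)(k/k_{\rm eq})^2T(k)$. The fit of
ref.~\cite{BBKS} gives $\Lambda_k=1.2$ at $k=0.2\hM$.

\begin{table}[t]
\centering
\begin{tabular}{c|ccccccccc}
$x$&1&2&3&4&5&6&7&8&9\\ \hline
$10^3\,d\tau/dx$&12.5&19.7&19.7&15.2&9.9&5.8&3.1&1.6&0.8\\
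$W_0$&0.135&0.190&0.224&0.249&0.267&0.281&0.293&0.302&0.310\\
$W_1$&1.26&0.75&0.51&0.38&0.29&0.23&0.19&0.16&0.13\\
$k\eta$&1.02&2.01&2.97&3.91&4.84&5.74&6.62&7.49&8.34\\
$S$&0.01&0.10&0.39&0.89&1.49&1.96&2.16&2.1&1.8
\end{tabular}
\caption{The integrand of eq.~(\ref{eq:master}) for benchmark I. The last two rows
are for $k=0.2\hM$.}
\label{tab:sum}
\end{table}

The integrands are smooth, and sums with unit steps in $x$ are adequate.
Table~\ref{tab:sum} lists the terms for benchmark I. They give
$\tau_\infty\approx0.09$, $\int d\tau\,W_0\approx0.020$ and
$\int d\tau\,W_1\approx0.05$. At $k=10\hM$, where $\Lambda_k=4.7$ and
eq.~(\ref{eq:bounds}) applies, the suppression is $6\%$. At $k=0.2\hM$ the table
gives $\int d\tau\,SW\approx0.032$, again a suppression of $6\%$. This last
integral is dominated by $y\approx0.25$, so we regard it as an estimate with an
uncertainty of roughly $30\%$. The same steps give the entries for benchmark II in
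table~\ref{tab:bench}.

\subsection{Scattering between atoms and small scale structure}

Cline, Liu, Moore and Xue~\cite{Cline} computed the elastic transport cross section
of dark atoms. To within about a factor of two, their result is
\beq\label{eq:sigma}
\sigma=\frac{a_0^2}{b_0+b_1{\cal E}+b_2{\cal E}^2},\qquad
{\cal E}=\frac{Mv^2}{4\alpha_d^2\mu},
\eeq
where $v$ is the relative velocity and ${\cal E}$ is the center-of-mass energy in
atomic units. Their table~I gives $(b_0,b_1,b_2)=(0.007,0.318,0.060)$ for
$m_1/m_2=1000$ and $(0.006,0.258,0.043)$ for $m_1/m_2=90$. These are the mass ratios
of our benchmarks, for which $a_0^2/M=0.021$ and $0.025\,{\rm cm^2/g}$. The
resulting cross sections are in table~\ref{tab:bench}. They can be compared with the
targets adopted in ref.~\cite{Boddy}, which are $0.5$--$5\,{\rm cm^2/g}$ in dwarfs
and about $0.1\,{\rm cm^2/g}$ in clusters.

Eq.~(\ref{eq:sigma}) neglects the hyperfine splitting. A collision can lose at most
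$2\omega$ to hyperfine excitation, which is a fraction $8\omega/Mv^2$ of its energy.
This equals $(5\,{\rm km\,s^{-1}}/v)^2$ for I and $(12\,{\rm km\,s^{-1}}/v)^2$ for
II. The approximation is thus good at the velocities in the table, although
dissipation may matter in ultra-faint dwarfs.

In ref.~\cite{DKTT} part of the parameter space was lost because the loosely bound
atom is reionized in the Milky Way and can cool into a disc. That atom is absent
here. Their virial temperature, $0.86\,{\rm keV}\,(M/10\,{\rm GeV})$, is $B/22$ for
I and $B/50$ for II, so their criterion for disc formation is not met.

Clusters need more care. The threshold for exciting the $n=2$ level is
$v=720$~km/s for I and $1070$~km/s for II. Our splittings are
$\omega\approx(1$--$2)\times10^{-5}\,\alpha_d^2\mu$, and ref.~\cite{Boddy} cautions
that at such values excitation and ionization may alter the centers of clusters. We
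have not calculated these effects, and the cluster entries in table~\ref{tab:bench}
refer to elastic scattering only.

\subsection{Reconciling the structure problems with the Lyman-$\alpha$ forest}

Before combining the results, we apply them to the larger splitting
$\omega=10^{-4}\alpha_d^2\mu$ and the temperature ratio $\xi\approx0.6$ used in
refs.~\cite{Boddy,DKTT}. Eq.~(\ref{eq:hf}) then gives
$\omega=3.75\,{\rm eV}\,(M/{\rm GeV})$. For
$(M/{\rm GeV},\alpha_d)=(25,0.02)$, $(35,0.03)$ and $(45,0.04)$, which lie in the
ranges favored in ref.~\cite{DKTT}, eq.~(\ref{eq:dtau}) gives $\tau_\infty\approx1$,
$4$ and $9$. For the first of these points $y=0.0048\,x$, and
$\int d\tau\,e^{-\tau}W\approx0.4$ at $k=10\hM$. The upper bound in
eq.~(\ref{eq:bounds}) then gives $P/P_0\lesssim0.4$. This wavenumber corresponds to
haloes of about $10^{10}M_\odot$, far above the minimum halo masses of
$10^{3.5}$--$10^7M_\odot$ found without the drag~\cite{Boddy}. Removing the third
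flavor while keeping that splitting would thus still leave a large small-scale
suppression. For $\xi\approx0.4$--$0.6$, a splitting of several eV instead gives a
shallow step at the $\sigma_8$ scale.

\begin{itemize}
\item {\bf The $\sigma_8$ discrepancy:} Both benchmarks give central values in the
$5$--$15\%$ band required in ref.~\cite{DKTT}. Benchmark I is near the lower edge,
and a fully opaque line would raise its suppression to $8\%$. Benchmark II is far
from saturation, so at its $\dN$ the whole band is accessible.
\item {\bf The Lyman-$\alpha$ forest:} No DM oscillates below $k_{\rm dec}$, and
the hyperfine suppression at $10\hM$ is less than $10\%$. This is well below the
suppression from an oscillating fraction of $20\%$, which is roughly the limit found
in ref.~\cite{Yuan} for oscillations that peak near $1\hM$.
\item {\bf Small scale structure:} The same atom has the cross section needed for
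cores in dwarfs, and an elastic cross section of order $0.1\,{\rm cm^2/g}$ or less
in clusters.
\item {\bf The $H_0$ tension:} We make no improvement here. Benchmark II eases it
in the same way as ref.~\cite{DKTT} and faces the same bound on $\dN$. Benchmark I
has too little dark radiation to shift $H_0$ appreciably.
\end{itemize}

\section{Conclusions}
\label{sec:concl}

We have found that dark atoms experience a second period of drag, at a dark
temperature of about a third of their hyperfine splitting. Its rate,
eq.~(\ref{eq:drag}), involves no new parameters, and its effect on subhorizon modes
is bounded on both sides by eq.~(\ref{eq:bounds}). In a two-flavor SADM model with
masses of $140$~GeV and $140$~MeV and $\alpha_d\approx0.06$, it lowers the power at
the $\sigma_8$ scale by about $6\%$ with $\dN=0.1$. The same atoms self-interact at
the level needed for cores in dwarf galaxies. Compared with ref.~\cite{DKTT}, the
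model has one fewer flavor, no adjustable ratio of asymmetries and no reionized
component in the Milky Way, and it preserves the power probed by the
Lyman-$\alpha$ forest.

The model does not resolve the $H_0$ tension, and inelastic collisions in clusters
remain to be studied. Its precise allowed region will require a fit to CMB, lensing
and Lyman-$\alpha$ data, for which eqs.~(\ref{eq:drag}) and (\ref{eq:euler}) supply
the new term in the DM equations. That term is present for any dark atom made of two
fermions in a bath of massless dark photons, so it should also be included when
constraining atomic DM more generally.

\begin{thebibliography}{99}
\bibitem{SADM} P.~Agrawal, C.~Kilic, S.~Swaminathan and C.~Trendafilova,
\emph{Secretly Asymmetric Dark Matter}, arXiv:1608.04745.
\bibitem{DKTT} C.~Dessert, C.~Kilic, C.~Trendafilova and Y.~Tsai,
\emph{Addressing Astrophysical and Cosmological Problems With Secretly Asymmetric
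Dark Matter}, arXiv:1811.05534.
\bibitem{Boddy} K.~K.~Boddy, M.~Kaplinghat, A.~Kwa and A.~H.~G.~Peter,
\emph{Hidden sector hydrogen as dark matter}, arXiv:1609.03592.
\bibitem{S8} I.~Pantos and L.~Perivolaropoulos, \emph{Status of the $S_8$ Tension:
A 2026 Review of Probe Discrepancies}, arXiv:2602.12238.
\bibitem{Yuan} Z.~Yuan et al., \emph{Strongest constraints on dark acoustic
oscillations from the Lyman-alpha forest}, arXiv:2606.28482.
\bibitem{GH} S.~Goldstein and J.~C.~Hill, arXiv:2603.13226.
\bibitem{PAcDM} Z.~Chacko, Y.~Cui, S.~Hong, T.~Okui and Y.~Tsai, arXiv:1609.03569.
\bibitem{nuADaM} M.~A.~Buen-Abad, Z.~Chacko, I.~Flood, C.~Kilic,
G.~Marques-Tavares and T.~Youn, arXiv:2411.08097.
\bibitem{DRMD} M.~Garny, F.~Niedermann and M.~S.~Sloth, arXiv:2602.23895.
\bibitem{BMS} M.~A.~Buen-Abad, G.~Marques-Tavares and M.~Schmaltz,
arXiv:1505.03542.
\bibitem{WZDR} M.~Joseph, D.~Aloni, M.~Schmaltz, E.~N.~Sivarajan and N.~Weiner,
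arXiv:2207.03500.
\bibitem{Dallari} E.~Dallari, F.~Castagna, E.~Castorina, M.~Archidiacono and
E.~Salvioni, \emph{Dark Matter Recoupling}, arXiv:2603.09969.
\bibitem{EH} A.~Einstein and L.~Hopf, Ann.\ Phys.\ {\bf 33} (1910) 1105;
A.~Einstein, Phys.\ Z.\ {\bf 18} (1917) 121.
\bibitem{Sobolev} V.~V.~Sobolev, \emph{Moving Envelopes of Stars}, Harvard
University Press (1960).
\bibitem{Loeb} A.~Loeb, astro-ph/0103505; M.~Zaldarriaga and A.~Loeb,
astro-ph/0105345.
\bibitem{GKR} A.~Ganguly, R.~Khatri and T.~S.~Roy, arXiv:2301.03624.
\bibitem{Kaplan} D.~E.~Kaplan, G.~Z.~Krnjaic, K.~R.~Rehermann and C.~M.~Wells,
\emph{Atomic Dark Matter}, arXiv:0909.0753.
\bibitem{CRS} F.-Y.~Cyr-Racine and K.~Sigurdson, \emph{The Cosmology of Atomic Dark
Matter}, arXiv:1209.5752.
\bibitem{Bansal} S.~Bansal, J.~Barron, D.~Curtin and Y.~Tsai, arXiv:2212.02487.
\bibitem{Barron} J.~Barron, R.~Essig, M.~H.~McDuffie, J.~P\'erez-R\'ios and
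G.~Suczewski, arXiv:2602.10197.
\bibitem{MB} C.-P.~Ma and E.~Bertschinger, astro-ph/9506072.
\bibitem{HS} P.~M\'esz\'aros, Astron.\ Astrophys.\ {\bf 37} (1974) 225;
W.~Hu and N.~Sugiyama, astro-ph/9510117.
\bibitem{BBKS} J.~M.~Bardeen, J.~R.~Bond, N.~Kaiser and A.~S.~Szalay,
Astrophys.\ J.\ {\bf 304} (1986) 15.
\bibitem{Cline} J.~M.~Cline, Z.~Liu, G.~D.~Moore and W.~Xue, \emph{Scattering
properties of dark atoms and molecules}, arXiv:1311.6468.
\end{thebibliography}

\end{document}
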